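# Angular distribution of $\Lambda_b^0\to pK^-\ell^+\ell^-$ decays for arbitrary $\Lambda$ spin: allowed moments and determination of the amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives the angular distribution of $\Lambda_b^0\to pK^-\ell^+\ell^-$ decays in closed form for interfering $pK^-$ states up to any spin $j$. The expression holds for massive leptons and all dimension-six operators. For $j\ge\frac32$ it has exactly $18j+1$ terms for unpolarised and $72j-2$ terms for polarised $\Lambda_b^0$ baryons. For massless leptons with vector and axialvector currents, the information carried by these terms is then determined. The unpolarised moments obey no relation, and they are physical if and only if a $3\times3$ matrix function of the proton angle is positive semidefinite. In the interior of this region they fix none of the spin fractions. With a known non-zero polarisation and $j\ge\frac32$, the distribution generically fixes every helicity amplitude up to four phases. In particular, exactly 124 of the 178 moments for $j=\frac52$ are independent.

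## 1 Introduction

The decay $\Lambda_b^0\to pK^-\ell^+\ell^-$ probes the $b\to s\ell^+\ell^-$ transition through a spectrum of overlapping $\Lambda$ resonances. Beck, Blake and Kreps derived its angular distribution for interfering states with spin up to $\frac52$ [1]. They found 46 terms for unpolarised and 178 terms for polarised $\Lambda_b^0$ baryons, and gave the coefficients for vector and axialvector lepton currents with $4m_\ell^2\ll q^2$. The LHCb collaboration has since measured the 46 moments [2] and analysed the $\Lambda(1520)$ region [3]. The spectrum extends beyond spin $\frac52$, with the spin-$\frac72$ $\Lambda(2100)$ lying inside the measured mass range [2,4]. The $\Lambda_b^0$ polarisation is consistent with zero at the LHC [5] but is sizeable in $Z$ decays [6].

On the theory side, single baryon states of spin $\frac12$ and $\frac32$ are treated in Refs. [7–10]. For $B$ mesons, the distribution is known for a resonance of any spin with the full operator basis [11], and for interfering waves up to spin 4 [12]. The mesonic moments obey relations, which were found from symmetries of the amplitudes [12–14]. Positivity of density matrices is a standard source of necessary conditions on spin observables [15,16]. To our knowledge, three questions have remained open for interfering baryon states: whether the moments are independent, which values they can take, and whether they determine the amplitudes. The aim of this paper is to remove the restriction on the spin and to address these questions.

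Sections 2 and 3 derive the distribution, using the standard reduction of Wigner functions also employed in Refs. [1,11]. Section 4 rewrites it in terms of matrix polynomials. Section 5 finds the exact allowed region of the unpolarised moments. Section 6 shows that the polarised distribution determines the amplitudes. Two technical steps are given in the appendices.

## 2 Decomposition of the decay rate

We use the angles $\vec\Omega=(\cos\theta_b,\cos\theta_p,\phi_p,\cos\theta_\ell,\phi_\ell)$ of Ref. [1], with $\phi=\phi_p+\phi_\ell$. Unless a bin average is mentioned, $q^2$ and $m_{pK}$ are fixed and their differentials are suppressed.

The $pK^-$ system has spin $J\le j$ and helicity $\mu$, and the proton has helicity $h=\pm\frac12$. The dilepton system has spin $S$ and helicity $\lambda$. The lepton helicities are $\kappa=(\lambda_1,\lambda_2)$, with $\eta=\lambda_1-\lambda_2$. Angular momentum conservation requires $m=\mu-\lambda=\pm\frac12$, and these two values are written $\uparrow$ and $\downarrow$.

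A lepton bilinear $\bar u\Gamma v$ contains only spin 0 and spin 1 under rotations in the dilepton frame. Hence $S\le1$ for scalar, pseudoscalar, vector, axialvector and tensor operators, whatever the lepton mass. The same holds for dipole and non-local hadronic contributions that reach the leptons through one photon. Higher-order QED effects are neglected.

Up to an overall phase, the amplitude for $\Lambda_b^0$ spin projection $\lambda_b$ is

$$
\mathcal M=\sum_{m,\lambda,J,S}\sqrt{(2J+1)(2S+1)}\;a^{JS\kappa}_{m\lambda h}\;x_m\,d^J_{\mu h}(\theta_p)\,d^S_{\lambda\eta}(\theta_\ell)\,e^{i\lambda\phi},
\qquad x_m=d^{1/2}_{\lambda_b m}(\theta_b)\,e^{im\phi_p}. \tag{1}
$$

The partial-wave amplitudes $a$ contain the Wilson coefficients, hadronic matrix elements, lepton amplitudes, line shapes and phase space. They are treated as free complex numbers. They are related to amplitudes of definite parity by

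$$
a^{J^\pm}=\tfrac1{\sqrt2}\left(a^J_{h=+1/2}\pm(-1)^{J+1/2}a^J_{h=-1/2}\right), \tag{2}
$$

so the two proton helicities are independent when both parities are allowed. For polarisation $\mathcal P$, the rate is

$$
\frac{d\Gamma}{d\vec\Omega}=\frac1{16\pi^2}\sum_{\lambda_b,h,\kappa}\left(\tfrac12+\lambda_b\mathcal P\right)|\mathcal M|^2,\qquad \Gamma=\sum|a|^2 . \tag{3}
$$

The sum over $\lambda_b$ gives the density matrix $\rho_{\uparrow\uparrow,\downarrow\downarrow}=\frac12(1\pm\mathcal P\cos\theta_b)$, $\rho_{\uparrow\downarrow}=\rho_{\downarrow\uparrow}=-\frac12\mathcal P\sin\theta_b$. The off-diagonal sign differs from that in Ref. [1], which amounts to a sign convention for the $m=\downarrow$ amplitudes.

## 3 Angular distribution

The Clebsch–Gordan series reads

$$
\sqrt{(2J+1)(2J'+1)}\;d^J_{\mu h}(\theta)\,d^{J'}_{\mu'h}(\theta)\,e^{i(\mu-\mu')\varphi}=\sqrt{4\pi}\sum_L C^L_h(J\mu,J'\mu')\,Y_{L,\mu-\mu'}(\theta,\varphi),
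$$

where

$$
C^L_h(J\mu,J'\mu')=(-1)^{\mu'-h}\sqrt{\frac{(2J+1)(2J'+1)}{2L+1}}\;\langle J\,\mu,J'\,{-\mu'}|L\;\mu-\mu'\rangle\,\langle J\,h,J'\,{-h}|L\,0\rangle .
$$

Applying it to the hadron and lepton sides of Eq. (3) gives

$$
\frac{d\Gamma}{d\vec\Omega}=\frac1{4\pi}\sum_{m,m'}\rho_{mm'}\sum_{L=0}^{2j}\sum_{l=0}^{2}\sum_{k=-l}^{l}K^{mm'}_{Llk}\;Y_{L,k+m-m'}(\theta_p,\phi_p)\,Y_{lk}(\theta_\ell,\phi_\ell), \tag{4}
$$

$$
K^{mm'}_{Llk}=\sum_{h,\kappa}\;\sum_{J,J',S,S'}\;\sum_{\lambda-\lambda'=k}C^L_h(J\mu,J'\mu')\,C^l_\eta(S\lambda,S'\lambda')\;a^{JS\kappa}_{m\lambda h}\left(a^{J'S'\kappa}_{m'\lambda'h}\right)^*. \tag{5}
$$

Here $\mu=m+\lambda$, $\mu'=m'+\lambda'$, and only $L\ge|k+m-m'|$ contributes. Equation (5) gives every angular coefficient, for any spin, lepton mass and dimension-six operator.

For $m=m'$, the nine pairs $(l,k)$ give $\sum(2j+1-|k|)=18j+1$ real coefficients. For $(m,m')=(\uparrow,\downarrow)$ and $j\ge\frac32$, they give $\sum(2j+1-|k+1|)=18j-2$ complex coefficients. The unpolarised distribution contains only $K^{\uparrow\uparrow}+K^{\downarrow\downarrow}$ and has $18j+1$ terms. The polarised distribution has $72j-2$ terms. Appendix A shows that no linear combination of the coefficients vanishes identically, so these numbers cannot be reduced. They are listed in Table 1.

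**Table 1.** Numbers of angular terms. The last two columns, derived in Section 6, refer to the polarised distribution for massless leptons with vector and axialvector currents.

| $j$ | unpolarised | polarised | independent | relations |
|---|---|---|---|---|
| $3/2$ | 28 | 106 | 76 | 30 |
| $5/2$ | 46 | 178 | 124 | 54 |
| $7/2$ | 64 | 250 | 172 | 78 |
| $j$ | $18j+1$ | $72j-2$ | $48j+4$ | $24j-6$ |

References [1,2] expand the unpolarised distribution as $\frac{3}{32\pi^2}\sum_iK_if_i$. The $f_i$ are $4\pi/\sqrt3$ times $Y_{L0}Y_{l0}$, $\sqrt2\,\mathrm{Re}(Y_{Lk}Y_{lk})$ or $\sqrt2\,\mathrm{Im}(Y_{Lk}Y_{lk})$, a definition that extends to any $j$. With $K^\pm=K^{\uparrow\uparrow}\pm K^{\downarrow\downarrow}$, the corresponding moments are

$$
K_i=\tfrac1{\sqrt3}K^+_{Ll0},\qquad \sqrt{\tfrac23}\,\mathrm{Re}\,K^+_{Llk},\qquad-\sqrt{\tfrac23}\,\mathrm{Im}\,K^+_{Llk}. \tag{6}
$$

As a check, these expressions reproduce the factors $1/\sqrt{15}$, $-1/5$ and $-\sqrt2/5$ in $K_7$, $K_{21}$ and $K_{39}$ of Ref. [1] for spin $\frac32$. They also reproduce the factor $2/(7\sqrt3)$ in $K_{13}$ for spin $\frac52$. For an isolated spin-$\frac72$ state, the new moment with $(L,l,k)=(6,0,0)$ is $(25\,\Gamma_{|\mu|=1/2}-45\,\Gamma_{|\mu|=3/2})/(33\sqrt{39})$.

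The moments of the functions $\sqrt3\cos\theta_b\,f_i$ follow from Eq. (6) on replacing $K^+$ by $\mathcal PK^-/\sqrt3$. They are therefore not simply $\mathcal P/\sqrt3$ times the unpolarised moments, as stated in Ref. [1]. For example, if only $m=\downarrow$ contributes, then $K_{47}=-\mathcal PK_1/\sqrt3$.

## 4 Amplitudes for vector and axialvector currents

From here on, except in Section 5.3, the leptons are massless and couple through vector and axialvector currents. This is the setting of the coefficients in Ref. [1]. Only $S=1$ and $\eta=\pm1$ remain, and the two values of $\eta$ are the two lepton chiralities.

Define $F^\eta_{m\lambda h}(\theta_p)=\sum_J\sqrt{2J+1}\,a^{J\eta}_{m\lambda h}\,d^J_{\mu h}(\theta_p)$ and

$$
A^m_{\lambda h}=F^{+}_{m\lambda h},\qquad B^m_{\lambda h}=(-1)^\lambda\left(F^{-}_{-m,-\lambda,-h}\right)^* .
$$

Pairing one chirality with the conjugate of the other follows Ref. [13].

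Let $r=2j$ and $w=\tan(\theta_p/2)$, and write $[a,b]$ for $\{a,a+2,\dots,b\}$. By the Jacobi form of the Wigner functions, the $d^J_{\mu h}$ with $J\le j$ span the functions

$$
\cos^r(\theta_p/2)\,w^k,\qquad k\in\big[\,|\mu-h|,\;r-|\mu+h|\,\big].
$$

The common factor $\cos^r(\theta_p/2)$ is dropped whenever amplitudes are written as polynomials in $w$. The entries of $A$ and $B$ are then arbitrary complex polynomials with the exponents in Table 2. For fixed $h$, these arrays form a space $E_h$ of complex dimension $6j+1$.

**Table 2.** Exponents of $w$ allowed in $E_h$.

| | $h=+,\ m=\uparrow$ | $h=+,\ m=\downarrow$ | $h=-,\ m=\uparrow$ | $h=-,\ m=\downarrow$ |
|---|---|---|---|---|
| $\lambda=+1$ | $[1,r-2]$ | $[0,r-1]$ | $[2,r-1]$ | $[1,r]$ |
| $\lambda=0$ | $[0,r-1]$ | $[1,r]$ | $[1,r]$ | $[0,r-1]$ |
| $\lambda=-1$ | $[1,r]$ | $[2,r-1]$ | $[0,r-1]$ | $[1,r-2]$ |

For $e\in E_h$ and $x\in\mathbb C^2$, let $e(x)=x_\uparrow e^\uparrow+x_\downarrow e^\downarrow$, a three-vector with index $\lambda$. Then $A(x)$ is a $3\times2$ matrix with columns $A_\pm(x)$, and likewise for $B$. Set $\bar x=(x_\downarrow,x_\uparrow)$ and $\epsilon_\lambda=e^{i\lambda\phi}d^1_{\lambda1}(\theta_\ell)$. Since $e^{i\lambda\phi}d^1_{\lambda,-1}=(-1)^{\lambda+1}\epsilon^*_{-\lambda}$, Eq. (3) becomes

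$$
\frac{d\Gamma}{d\vec\Omega}=\frac{3}{16\pi^2}\sum_{\lambda_b}\left(\tfrac12+\lambda_b\mathcal P\right)\epsilon^T\,\mathcal G(x,x^*)\,\epsilon^*,
\qquad
\mathcal G(x,y)=A(x)\tilde A(y)^T+B(\bar y)\tilde B(\bar x)^T, \tag{7}
$$

where $\tilde A$ and $\tilde B$ are $A$ and $B$ with conjugated coefficients.

The nine functions $\epsilon_\lambda\epsilon^*_{\lambda'}$ span the harmonics with $l\le2$ and are linearly independent. For $\mathcal P\ne0$, so are the four functions $\rho_{mm'}e^{i(m-m')\phi_p}$. For a known $\mathcal P\neq0$, measuring the distribution is therefore equivalent to measuring $\mathcal G$.

For $\mathcal P=0$, Eq. (7) reduces to

$$
\sum_iK_if_i=\epsilon^TG(\theta_p)\,\epsilon^*,\qquad G=\sum_{m,h}\left(A^m_hA^{m\dagger}_h+B^m_hB^{m\dagger}_h\right), \tag{8}
$$

and measuring the moments is equivalent to measuring $G$.

## 5 Allowed moments for unpolarised $\Lambda_b^0$ baryons

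### 5.1 The allowed region

Given any real numbers $K_i$, collect the lepton-angle dependence as

$$
\sum_iK_if_i=u_0+u_1\cos\theta_\ell+u_2P_2(\cos\theta_\ell)+\sin\theta_\ell\,\mathrm{Re}\!\left[(z_1+z_2\cos\theta_\ell)e^{i\phi}\right]+\sin^2\theta_\ell\,\mathrm{Re}\!\left[z_3e^{2i\phi}\right].
$$

The $u_k$ are real polynomials of degree at most $r$ in $\cos\theta_p$. The functions $z_{1,2}/\sin\theta_p$ and $z_3/\sin^2\theta_p$ are complex polynomials of degree at most $r-1$ and $r-2$. Comparison with Eq. (8) gives

$$
G=\begin{pmatrix}u_0+u_2+u_1&(z_1+z_2)/\sqrt2&2z_3\\ (z_1+z_2)^*/\sqrt2&u_0-2u_2&(z_1-z_2)/\sqrt2\\ 2z_3^*&(z_1-z_2)^*/\sqrt2&u_0+u_2-u_1\end{pmatrix}. \tag{9}
$$

**Result 1.** *For any $j$, a set of $18j+1$ numbers $K_i$ is produced by amplitudes with $J\le j$ if and only if $G(\theta_p)$ is positive semidefinite for all $\theta_p\in[0,\pi]$.*

Necessity is immediate from Eq. (8). For sufficiency we use the matrix Fejér–Riesz theorem [17]. It states that a matrix trigonometric polynomial of degree $r$ that is positive semidefinite at every angle equals $QQ^\dagger$, with a square matrix $Q=\sum_{k=0}^rQ_ke^{i(k-r/2)\theta}$. Scalar factorisations of this kind underlie Barrelet's treatment of partial-wave ambiguities [18]. The remaining task is to turn $Q$ into amplitudes that respect Table 2.

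With $\Pi=\mathrm{diag}(-1,1,-1)$, Eq. (9) obeys $G(-\theta_p)=\Pi G(\theta_p)\Pi$. It is therefore positive semidefinite on the whole circle, and the theorem applies. Because

$$
e^{i(k-r/2)\theta_p}=\cos^r(\theta_p/2)\,(1+iw)^k(1-iw)^{r-k},
$$

$Q$ is a $3\times3$ polynomial in $w$ of degree at most $r$. Define

$$
Q_{\rm I,II}(w)=\tfrac12\left[Q(w)\pm\Pi Q(-w)\right],\qquad\text{so that}\qquad G=Q_{\rm I}Q_{\rm I}^\dagger+Q_{\rm II}Q_{\rm II}^\dagger .
$$

The columns of $Q_{\rm I}$ are (odd, even, odd) in $w$, and those of $Q_{\rm II}$ are (even, odd, even).

At $\theta_p=\pi$ the rows $\lambda=\pm1$ of $Q_{\rm II}$ vanish, and those of $Q_{\rm I}$ reduce to their $w^r$ coefficients. These two row vectors are orthogonal, since $z_3(\pi)=0$. Multiplying $Q_{\rm I}$ on the right by a constant unitary matrix makes them proportional to $(1,0,0)$ and $(0,1,0)$. By Table 2, the first column is then an allowed $A^\downarrow_-$, the second an allowed $A^\uparrow_+$ and the third an allowed $B^\uparrow_+$.

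Similarly, $z_3(0)=0$ makes the constant terms of the rows $\lambda=\pm1$ of $Q_{\rm II}$ orthogonal. After a unitary transformation its columns are allowed values of $A^\downarrow_+$, $A^\uparrow_-$ and $B^\uparrow_-$. Setting $B^\downarrow_\pm=0$ reproduces $G$ and proves Result 1.

The condition amounts to three polynomial inequalities in $\cos\theta_p$. The trace, the sum of the principal $2\times2$ minors and the determinant of $G$ must all be non-negative.

The region is convex, so it is also the exact region for moments averaged over a bin in $q^2$ and $m_{pK}$. It contains a neighbourhood of the isotropic distribution $G=\mathbb 1$. Consequently, **no linear or non-linear relation holds among the unpolarised moments**, even at a single kinematic point. This differs from the mesonic case [12–14].

### 5.2 Spin fractions

Let $\Gamma_J$ be the rate carried by spin $J$.

**Result 2.** *Let $j\ge\frac32$ and let $G$ be positive definite on $[0,\pi]$. For each $J\le j$ there are two sets of amplitudes that have these moments and different values of $\Gamma_J$.*

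Let $\hat e_\lambda$ denote the unit vectors. For small $\varepsilon>0$, the matrix $G-\varepsilon\,\hat e_0\hat e_0^T$ is still allowed. Section 5.1 realises it without using $B^\downarrow_\pm$. For any half-integer $J_0\le j$, add

$$
B^\downarrow_-=\sqrt\varepsilon\,\cos(J_0\theta_p)\,\hat e_0,\qquad B^\downarrow_+=\sqrt\varepsilon\,\sin(J_0\theta_p)\,\hat e_0 . \tag{10}
$$

These amplitudes are allowed by Table 2 and restore $G$. They contain spin $J_0$ and no higher spin, and they add incoherently to the other amplitudes. Comparing $J_0=J$ with $J_0=\frac12$ proves the claim for $J\ge\frac32$. Comparing $J_0=\frac32$ with $J_0=\frac12$ proves it for $J=\frac12$.

The ambiguity can be large. Taken alone, Eq. (10) gives a distribution proportional to $\sin^2\theta_\ell$ for every $J_0$. For $J_0=\frac12$ the state has pure spin $\frac12$. For $J_0=\frac52$,

$$
\cos\tfrac{5\theta_p}2=\tfrac85\,d^{5/2}_{\frac12\frac12}-\tfrac4{15}\,d^{3/2}_{\frac12\frac12}-\tfrac13\,d^{1/2}_{\frac12\frac12},
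$$

and the expansion of the sine has the same coefficients up to signs. Spin $\frac52$ then carries $64/75\approx85\%$ of the rate, although every moment is that of a pure spin-$\frac12$ state. Extracting spin fractions from unpolarised data thus needs further input, such as line shapes.

### 5.3 Lepton mass and other operators

The necessary condition survives for massive leptons after a simple rescaling. Let $\beta^2=1-4m_\ell^2/q^2$ and $\epsilon^\eta_\lambda=e^{i\lambda\phi}d^1_{\lambda\eta}$. Let $H_V$, $H_A$ and $H_t$ be the vector, axialvector and time-like hadronic amplitudes for given $m$ and $h$. With the lepton amplitudes of Ref. [1], the rate is proportional to

$$
\sum_{\eta=\pm1}\left|\epsilon^\eta\!\cdot(H_V-\eta\beta H_A)\right|^2+(1-\beta^2)\left(|\epsilon^0\!\cdot H_V|^2+|H_t|^2\right).
$$

Using $\sum_{\eta=0,\pm1}|\epsilon^\eta\cdot H_V|^2=|H_V|^2$, this equals

$$
\beta^2W_{\rm even}+\beta W_{\rm odd}+(1-\beta^2)\left(|H_V|^2+|H_t|^2\right),
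$$

where $W_{\rm even}$ and $W_{\rm odd}$ are the $l=0,2$ and $l=1$ parts of the massless expression. The last term adds a non-negative multiple of the unit matrix to $G$.

Hence Eq. (9) is positive semidefinite for any lepton mass once $u_1$ and $z_1$ are multiplied by $\beta$. In a bin, $\beta(q^2)$ is used as an event weight for the $l=1$ moments.

The condition is stronger than positivity of the distribution. A tensor operator can produce a distribution $\cos^2\theta_\ell$, for which $G_{00}=-1$. A negative eigenvalue therefore cannot be explained by any hadronic effect or any value of $\mathcal C_{7,9,10}^{(\prime)}$. It would indicate other operators, higher-order QED effects or an experimental bias.

## 6 Determination of the amplitudes for polarised $\Lambda_b^0$ baryons

The two chiralities enter Eq. (7) with the roles of $x$ and $y$ exchanged. This allows them to be separated, although the lepton spins are not observed. The separation cannot be made angle by angle. At fixed $\theta_p$, $\mathcal G$ has 36 real components, while two $6\times6$ Hermitian matrices of rank two have 40 parameters. The polynomial dependence on $w$ supplies the missing information.

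**Result 3.** *Let $j\ge\frac32$ and let $\mathcal P\neq0$ be known. For all amplitudes outside the zero set of a non-zero polynomial, the only other amplitudes with $J\le j$ that give the same distribution are*

$$
a^{J\eta}_{m\lambda h}\;\to\;e^{i\chi_{\eta h}}\,a^{J\eta}_{m\lambda h}, \tag{11}
$$

*with four phases $\chi_{\eta h}$. Exactly $48j+4$ of the $72j-2$ moments are algebraically independent.*

### 6.1 Derivation

The strategy is to show that the tangent space to the set of distributions identifies the amplitudes. This idea comes from work on the uniqueness of tensor decompositions [19].

Treat $\tilde A$ and $\tilde B$ as independent of $A$ and $B$. The points $X=(A,B,\tilde A,\tilde B)$ form a complex vector space of dimension $48j+8$. Equation (7) defines the polynomial map

$$
\Phi(X)=MN^T,\qquad M=\big(A(x),\,B(\bar y)\big),\qquad N=\big(\tilde A(y),\,\tilde B(\bar x)\big),
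$$

where $M$ and $N$ are $3\times4$ matrices. The map is invariant under the four *rescalings* $M_\alpha\to t_\alpha M_\alpha$, $N_\alpha\to N_\alpha/t_\alpha$ of their columns. Let $T_X=\{\delta M\,N^T+M\,\delta N^T\}$ be the image of its differential. Appendix B constructs a point $X$ with two properties.

**(I)** The only solutions of $\delta M\,N^T+M\,\delta N^T=0$ are the four infinitesimal rescalings. Thus $\dim T_X=48j+4$.

**(II)** For either $h$, if $f\in E_h$ satisfies $e(x)f(y)^T\in T_X$ for every $e\in E_h$, then $f$ is a multiple of $\tilde A_h$.

Property (I) is a maximal-rank condition, so it holds on a non-empty Zariski-open set. On that set $T_X$ has constant dimension. Property (II) then says that a linear system for $f$, always solved by $\tilde A_h$, has no further solution. This is again an open condition.

Exchanging $(A,\tilde A)$ with $(B,\tilde B)$ changes $\Phi$ only by the substitution $(x,y)\to(\bar y,\bar x)$. Exchanging $(A,B)$ with $(\tilde A,\tilde B)$ transposes $\Phi$ and swaps $x$ and $y$. The analogues of (II) for $\tilde B_h$, $A_h$ and $B_h$ therefore also hold on non-empty open sets. Let $U$ be the set on which (I) and all versions of (II) hold and no column vanishes. It is open, non-empty and invariant under rescalings.

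By (I), the closure $Y$ of the image of $\Phi$ is an irreducible variety of dimension $48j+4$. The complement of $U$ has dimension at most $48j+7$, and we split it into two parts.

- Where no pair $(M_\alpha,N_\alpha)$ vanishes, the rescaling orbits have dimension four. This part has an image of dimension at most $48j+3$.
- The points where some pair vanishes form a set of dimension $36j+6<48j+4$.

The image of the complement of $U$ is therefore not dense in $Y$. Remove its closure, together with the singular points of $Y$, and call the remainder $Y_0$.

Suppose that $\Phi(X)=\Phi(X')\in Y_0$. Both points lie in $U$. The spaces $T_X$ and $T_{X'}$ are contained in the tangent space of $Y$ at the same smooth point and have its dimension, so they coincide. In particular, $e(x)\tilde A'_h(y)^T\in T_X$ for every $e\in E_h$, and (II) gives $\tilde A'_h\propto\tilde A_h$. The other versions of (II) give the same conclusion for every column.

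It follows that $M'_\alpha N_\alpha'^T=c_\alpha M_\alpha N_\alpha^T$ for constants $c_\alpha$, with $\sum_\alpha(c_\alpha-1)M_\alpha N_\alpha^T=0$. Applying (I) with $\delta N=0$ gives $c_\alpha=1$. Hence $X'$ is a rescaling of $X$.

Finally, a polynomial that vanishes at all physical points, where $\tilde A$ and $\tilde B$ are the conjugates of $A$ and $B$, vanishes identically. The physical points outside $\Phi^{-1}(Y_0)$ therefore lie in the zero set of a non-zero polynomial. If $X$ and $X'$ are both physical, then $|t_\alpha|=1$, which is Eq. (11). The number of independent moments is $\dim Y$. This proves Result 3.

### 6.2 Consequences and limits

Equation (11) preserves every $|a^{J\eta}_{m\lambda h}|$. In contrast to Result 2, polarised data generically fix the rate of each spin, separately for each helicity and lepton chirality. They also fix all relative phases at given $\eta$ and $h$. No form factors or line shapes are needed.

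By Eq. (2), the division of a rate between the two parities depends on $\chi_{\eta+}-\chi_{\eta-}$. This is one unknown angle per chirality, common to all spins. Shifting it by $\pi$ reverses every parity, which is Minami's ambiguity [20].

The moments lie on a variety of codimension $24j-6$, so for $j=\frac52$ they obey 54 independent relations. We do not give these relations explicitly. They are non-linear and apply at fixed $q^2$ and $m_{pK}$. By Appendix A, averages over a bin with freely varying amplitudes fill a set of full dimension, so no relation survives such averaging.

Two hypotheses of Result 3 cannot be removed. First, Eq. (10) gives the same polarised distribution for every $J_0$, so exceptional amplitudes exist. Models that omit partial waves or impose relations between them may be exceptional and need a separate check. Second, rotating the pair $(A_+,A_-)$ by the angle $\theta_p$ leaves $\mathcal G$ unchanged and gives amplitudes with spins up to $j+1$. A maximal spin must therefore be assumed.

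Result 3 concerns exact distributions and does not address the sample size needed. Its extension to massive leptons or to unknown $\mathcal P$ is left open.

## 7 Conclusion

Equations (4) and (5) give the angular distribution of $\Lambda_b^0\to pK^-\ell^+\ell^-$ decays for any set of interfering spins, any lepton mass and all dimension-six operators. For massless leptons with vector and axialvector currents, the unpolarised moments are independent, and their allowed region is exactly the set on which the matrix in Eq. (9) is positive semidefinite. This is a complete, model-independent test of the moments measured at the LHC, and a rescaled version remains necessary for massive leptons. Inside this region the moments do not fix the spin content of the $pK^-$ system. A polarised sample generically fixes all amplitudes up to four phases, for every maximal spin from $\frac32$ upwards.

## Appendix A: Linear independence of the moments

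Let $j\ge\frac32$. It is enough to consider the amplitudes of Section 4. The coefficient of $x_my_{m'}$ in $\mathcal G$ is

$$
\mathcal G^{mm'}_{\lambda\lambda'}=\sum_h\left(A^m_{\lambda h}\tilde A^{m'}_{\lambda'h}+B^{-m'}_{\lambda h}\tilde B^{-m}_{\lambda'h}\right).
$$

Put $\Delta=|\mu-\mu'|$. The moments are linear coordinates on the space of Hermitian arrays in which this entry is a combination of the $d^L_{\Delta0}$ with $L\le r$. Equivalently, the entry has exponents of $w$ in $[\Delta,2r-\Delta]$. We show that the physical arrays span this space.

Differences of physical arrays isolate the product of any two monomials in $A_h$, together with its Hermitian conjugate. These products have exponents

$$
\big[\,|\mu-h|+|\mu'-h|,\;2r-|\mu+h|-|\mu'+h|\,\big].
$$

There are three cases.

- If $\mu$ and $\mu'$ have opposite signs, this is the full range.
- If they have the same sign and at least one has modulus $\frac12$, the two values of $h$ give $[\Delta,2r-\Delta-2]$ and $[\Delta+2,2r-\Delta]$. Together these cover the range.
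- If $\mu=\mu'=\pm\frac32$, the $B$ term has helicity $\lambda-m=\pm\frac12$. It covers the range by the previous case.

The physical arrays therefore span the space, and the convex cone that they generate has non-empty interior.

## Appendix B: A point with properties (I) and (II)

Throughout this appendix $r\ge3$.

### B.1 Two conics

Let $\hat A(\xi)$ be the $3\times2$ matrix with columns $(\xi_\downarrow,-\xi_\uparrow,0)^T$ and $(0,\xi_\downarrow,-\xi_\uparrow)^T$. It has rank two for $\xi\ne0$. Its left kernel is spanned by $n_A(\xi)=(\xi_\uparrow^2,\xi_\uparrow\xi_\downarrow,\xi_\downarrow^2)$, which traces out a smooth conic in the projective plane.

Let $\hat B(\zeta)=g\hat A(\zeta)$ for a general invertible matrix $g$, with left kernel $n_B(\zeta)$. The two conics meet in four distinct points,

$$
\nu_i\propto n_A(\xi_i)\propto n_B(\zeta_i),\qquad i=1,\dots,4 .
$$

The $\xi_i$ are pairwise non-proportional, and so are the $\zeta_i$.

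After general linear changes of coordinates, no component of $\nu_i$, $\xi_i$ or $\zeta_i$ vanishes. A constant column operation then removes the coefficient of $\xi_\downarrow$ in the bottom entry of the second column of $\hat A$. We do the same for $\hat B$. Three facts are needed.

**(a)** *A three-vector $e(\xi)$, linear in $\xi$, with $\nu_i\cdot e(\xi_i)=0$ for all $i$ is a combination of the columns of $\hat A$. The same holds for $\hat B$ and the $\zeta_i$.*

The cubic $n_A(\xi)\cdot e(\xi)$ has four zeros and so vanishes. The map $e\mapsto n_A\cdot e$ takes a six-dimensional space onto the four-dimensional space of cubics. Its kernel is therefore spanned by the two columns.

**(b)** *If $\hat A(\xi)\,s(\zeta)+\hat B(\zeta)\,s'(\xi)=0$ for linear two-vectors $s$ and $s'$, then $s=s'=0$.*

Multiplying by $n_B^T$ gives $n_B(\zeta)^T\hat A(\xi)s(\zeta)=0$ for all $\xi$. The bilinear form $(\xi,s)\mapsto n_B(\zeta)^T\hat A(\xi)s$ is degenerate only if $n_B(\zeta)$ lies on the first conic. Thus $s(\zeta)=0$ for all but four directions, so $s=0$ and then $s'=0$.

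**(c)** *A $2\times2$ matrix $Z$ with $Z\zeta_i\in\mathbb C\zeta_i$ for all $i$ is scalar. If instead $Z\zeta_i\in\mathbb C\xi_i$ for all $i$, then $Z=0$.*

The first statement holds because $Z$ has four distinct eigendirections. For the second, rank one would make three of the $\xi_i$ proportional. If $Z$ were invertible, the quartics $n_A(Z\zeta)\times n_B(\zeta)$ would vanish at the four $\zeta_i$. They would then equal a single quartic times a constant vector $c$. For $c=0$ the conics would coincide, and for $c\ne0$ they would lie in a line. Both are impossible.

Facts (a) and (b) are linear, so they also hold with coefficients that are rational functions of $w$.

### B.2 Choice of the point

With $D_3=\mathrm{diag}(w,1,w)$ and $D_2=\mathrm{diag}(1,w)$, set

$$
A(x)=D_3\,\hat A(x_\uparrow,wx_\downarrow)\,D_2,\qquad B(x)=D_3\,\hat B(x_\uparrow,wx_\downarrow)\,D_2 .
$$

In the order of the columns of Table 2, the exponents are $(1,0,1)$, $(2,1,2)$, $(2,1,2)$ and $(3,2,3)$. All are allowed except possibly the very last, whose coefficient was set to zero in Section B.1.

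For each $i$, consider the substitution

$$
x=(w\xi_{i\uparrow},\xi_{i\downarrow}),\qquad \bar y=(w\zeta_{i\uparrow},\zeta_{i\downarrow}),\qquad v_i=(\nu_{i,+1},\,w\nu_{i,0},\,\nu_{i,-1})^T . \tag{12}
$$

Since $v_i^TD_3=w\nu_i^T$, it gives $v_i^TM=0$.

Put $\gamma_+=0$ and $\gamma_-=1$, and let $\gamma_\alpha=0,1,0,1$ for the four columns of $M$. By Table 2, as $e$ ranges over $E_h$, the product $v_i^Te(x)$ ranges over all polynomials with exponents in

$$
[\gamma_h,\;\gamma_h+r+1]. \tag{13}
$$

The same is true of $v_i^Te(\bar y)$.

Under Eq. (12), $N$ becomes

$$
N^{(i)}=\big(\zeta_{i\downarrow}\tilde A^\uparrow+w\zeta_{i\uparrow}\tilde A^\downarrow,\;\;\xi_{i\downarrow}\tilde B^\uparrow+w\xi_{i\uparrow}\tilde B^\downarrow\big).
$$

Its columns can be any vectors with exponents $([1,r],[0,r+1],[1,r])$ for $h=+$ and $([2,r+1],[1,r],[0,r-1])$ for $h=-$.

We choose $\tilde A$ and $\tilde B$ to satisfy the following conditions. Each is Zariski open, so one example of each shows that they can be met together.

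**(G1)** *For each $i$, no non-zero polynomial vector $\sigma$ of degree at most $r+4$ satisfies $N^{(i)}\sigma=0$.*

For a given $i$ one can take

$$
N^{(i)}=\begin{pmatrix}0&-w^{r+1}&w&0\\ 1&0&-w^{r+1}&0\\ 0&1&0&-w^{r-1}\end{pmatrix}.
$$

Its polynomial kernel is generated by $(w^{3r},w^{r-1},w^{2r-1},1)^T$, and $3r>r+4$.

**(G2)** *As $6\times2$ matrices with rows $(m,\lambda)$, $\tilde A$ and $\tilde B$ have rank two at every $w\in\mathbb C$, and their coefficients of $w^r$ have rank two.*

This is the condition of full rank on the whole projective line, and is therefore open. An example is $\tilde A^\uparrow_{0,+}=\tilde A^\downarrow_{0,-}=1$ and $\tilde A^\uparrow_{-1,+}=\tilde A^\downarrow_{+1,-}=w^r$, with all other entries zero and $\tilde B=\tilde A$.

**(G3)** *The eight polynomial vectors $\tilde A^\uparrow_+$, $w\tilde A^\downarrow_+$, $w\tilde A^\uparrow_-$, $w^2\tilde A^\downarrow_-$ and $\tilde B^\uparrow_+$, $w\tilde B^\downarrow_+$, $w\tilde B^\uparrow_-$, $w^2\tilde B^\downarrow_-$ are linearly independent over $\mathbb C$.*

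Table 2 allows them to be, in this order,

$$
w\hat e_{+1},\quad w^3\hat e_{+1},\quad w\hat e_{-1},\quad w^5\hat e_{+1},\qquad \hat e_0,\quad w^2\hat e_0,\quad w^3\hat e_{-1},\quad w^4\hat e_0 .
$$

### B.3 Proof of (I)

Suppose that $\delta M\,N^T+M\,\delta N^T=0$. Substitute Eq. (12) and multiply by $v_i^T$. This gives $N^{(i)}\sigma=0$ with $\sigma^T=v_i^T\delta M$. By Eq. (13) the degree of $\sigma$ is at most $r+2$, so (G1) gives $v_i^T\delta M=0$ for all four $i$.

Apply (a) to the columns of $D_3^{-1}\delta A(w\xi_\uparrow,\xi_\downarrow)$, and likewise to those of $\delta B$. It follows that $\delta A=AR$ and $\delta B=BR'$, where $R$ and $R'$ are $2\times2$ matrices rational in $w$. The original equation becomes

$$
A(x)\left[R\tilde A(y)^T+\delta\tilde A(y)^T\right]+B(\bar y)\left[R'\tilde B(\bar x)^T+\delta\tilde B(\bar x)^T\right]=0 .
$$

By (b), applied to each column after the same change of variables, both brackets vanish. Thus $\delta\tilde A=-\tilde AR^T$.

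By (G2), $R$ has no finite pole and is therefore a polynomial. The $w^r$ coefficient of $\tilde A$ has rank two and $\delta\tilde A$ has degree at most $r$, so $R$ is constant. Corresponding entries of $E_+$ and $E_-$ have opposite parity in $w$, so $R$ is diagonal. The same argument applies to $R'$. The variation is an infinitesimal rescaling, which proves (I).

### B.4 Proof of (II)

Let $f\in E_h$ satisfy the hypothesis of (II), and fix $i$. For each $k$ in the range (13), choose $e\in E_h$ with $v_i^Te(x)=w^k$. Write $e(x)f(y)^T=\delta M\,N^T+M\,\delta N^T$, substitute Eq. (12) and multiply by $v_i^T$. This gives

$$
w^kf(y)=N^{(i)}\sigma^{(k)},
$$

where the component $\sigma^{(k)}_\alpha$ has exponents in $[\gamma_\alpha,\gamma_\alpha+r+1]$.

The vector $\sigma^{(k+2)}-w^2\sigma^{(k)}$ lies in the kernel of $N^{(i)}$ and has degree at most $r+4$. It vanishes by (G1). Hence $\sigma^{(k)}=w^k\tau$ for a single vector $\tau$ of Laurent polynomials. The smallest and largest values of $k$ then force $\tau_\alpha=t_{i\alpha}w^{\gamma_\alpha-\gamma_h}$, with constants $t_{i\alpha}$.

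To use this, define linear maps from $\mathbb C^2$ to polynomial vectors by

$$
I_f(u)=w^{\gamma_h}\left(u_\downarrow f^\uparrow+wu_\uparrow f^\downarrow\right).
$$

Define $I_1,\dots,I_4$ in the same way from $\tilde A_+,\tilde A_-,\tilde B_+,\tilde B_-$, with $\gamma_\alpha$ in place of $\gamma_h$. We have shown that

$$
I_f(\zeta_i)=t_{i1}I_1(\zeta_i)+t_{i2}I_2(\zeta_i)+t_{i3}I_3(\xi_i)+t_{i4}I_4(\xi_i),\qquad i=1,\dots,4 .
$$

By (G3), the $I_\alpha$ are injective and their images form a direct sum. Since the $\zeta_i$ span $\mathbb C^2$, we can write $I_f=\sum_\alpha I_\alpha Z_\alpha$ with unique $2\times2$ matrices $Z_\alpha$. They obey $Z_{1,2}\,\zeta_i\in\mathbb C\zeta_i$ and $Z_{3,4}\,\zeta_i\in\mathbb C\xi_i$ for all $i$. By (c), $Z_1$ and $Z_2$ are scalars $c_1$ and $c_2$, and $Z_3=Z_4=0$. Therefore

$$
w^{\gamma_h}f=c_1\tilde A_++c_2\,w\tilde A_- .
$$

For $h=+$, the coefficient of $w^{r+1}$ and (G2) give $c_2=0$. For $h=-$, the constant term and (G2) give $c_1=0$. In both cases $f$ is a multiple of $\tilde A_h$, which proves (II).
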